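\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Mean Li-Yorke chaos and the size of irregular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardes, Bonilla and Peris proved that an operator $T$ on a Banach space
is mean Li-Yorke chaotic exactly when, for some vector $x$, the Ces\`aro
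means of $\|T^jx\|$ have lower limit $0$ and upper limit $\infty$. We
strengthen this theorem. Given a continuous nondecreasing function $\Phi$,
the vector can always be chosen so that the means of $\Phi(\|T^jx\|)$ are
also unbounded if and only if $\int_1^\infty\Phi(t)t^{-2}\,dt=\infty$. On
spaces of nontrivial type and on subspaces of $L^1$, its orbit can even be
made to tend to infinity along a set of upper density one. Hence mean
Li-Yorke chaos implies distributional chaos on these spaces, which extends
a recent Hilbert space theorem of Li and Li. The implication fails on $c_0$
and on a reflexive space. For densely mean Li-Yorke chaotic operators it
holds whenever the dual space has finite cotype, and on separable spaces of
the form $c_0(X)$ this condition is necessary. Finally, we construct a
densely mean Li-Yorke chaotic operator on a Hilbert space which has no
dense irregular manifold.
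\end{abstract}

\section{Introduction}

Several kinds of chaos for linear operators can be detected on a single
orbit. This is so for Li-Yorke chaos \cite{BBMP2}, for distributional chaos
\cite{BBMP} and, by the main theorem of Bernardes, Bonilla and Peris
\cite{BBP}, for mean Li-Yorke chaos.

\smallskip
In the last case one obtains an orbit whose averages are unbounded. This
could be due to a very small proportion of very large terms. The purpose of
this paper is to find out how often the orbit can be required to be large.
We start with the notions involved.

\begin{definition}\cite{BBP}
Let $T$ be an operator on a Banach space $X$, and put
$$
M_N(x):=\frac1N\sum_{j=1}^N\|T^jx\|.
$$
The operator is (\emph{densely}) \emph{mean Li-Yorke chaotic} if
$\liminf_N M_N(x-y)=0$ and $\limsup_N M_N(x-y)>0$ for all distinct $x,y$ in
some uncountable (dense) subset of $X$. It is \emph{absolutely Ces\`aro
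bounded} if $\sup\{M_N(x):\|x\|\le1,\ N\in\N\}<\infty$. A vector $x$ is
\emph{absolutely mean irregular} if $\liminf_N M_N(x)=0$ and
$\limsup_N M_N(x)=\infty$.
\end{definition}

\begin{definition}
A \emph{gauge} is a continuous nondecreasing function
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. We call $x$
\emph{$\Phi$-mean irregular} if it is absolutely mean irregular and
\begin{equation}\label{Phi}
\limsup_{N\to\infty}\frac1N\sum_{j=1}^N\Phi(c\|T^jx\|)=\infty
\quad\text{for every } c>0.
\end{equation}
We call $x$ \emph{strongly mean irregular} if $\liminf_N M_N(x)=0$ and
$\|T^jx\|\to\infty$ along a set of upper density one.
\end{definition}

The more slowly $\Phi$ grows, the stronger \eqref{Phi} is. A strongly mean
irregular vector is $\Phi$-mean irregular for all unbounded gauges at once,
and its existence implies distributional chaos.

\smallskip
By \cite[Theorem~5]{BBP}, mean Li-Yorke chaos is equivalent to the existence
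of a $\Phi$-mean irregular vector for $\Phi(t)=t$. Related
characterizations in wider settings appear in \cite{JL,LWZ,Sa}. Whether
mean Li-Yorke chaos implies distributional chaos was asked in
\cite[Question~16]{BBP}. The work closest to ours is that of Jian Li and
Jie Li \cite{LL}. They proved this implication on Hilbert spaces and gave a
counterexample on a $c_0$-sum of finite-dimensional $\ell^1$ spaces. Their
positive result rests on the equivalence between absolute Ces\`aro
boundedness and mean-L-stability, which they established for Hilbert space
operators and for positive operators on AL- and AM-spaces. Our results are
arranged as follows.

\smallskip
Section~2 collects the known facts that we use.

\smallskip
In Section~3 we prove a trichotomy for the proportion of time that an orbit
starting in the unit ball can spend above level $t$. Unless the operator is
absolutely Ces\`aro bounded, the supremum of these proportions is either
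identically $1$ or of exact order $1/t$.

\smallskip
In Section~4 we show that every mean Li-Yorke chaotic operator on every
Banach space has a $\Phi$-mean irregular vector if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{\Phi(t)}{t^2}\,dt=\infty.
\end{equation}
Thus $\Phi$ may grow like $t/(\log t\,\log\log t)$, but not like
$t/(\log t)^{1+\eps}$. The condition is necessary even for reflexive
spaces.

\smallskip
In Section~5 we prove that mean Li-Yorke chaos is equivalent to the
existence of a strongly mean irregular vector on every closed subspace of
$L^1(\mu;Z)$, where $Z$ has nontrivial type. This covers all superreflexive
spaces and all closed subspaces of $L^p$, $1\le p<\infty$, with no
positivity assumption on the operator. The equivalence fails on $c_0$ and
$C[0,1]$.

\smallskip
In Section~6 we show that, when $X^*$ has finite cotype, dense mean
Li-Yorke chaos yields a residual set of strongly mean irregular vectors.
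This does apply to $c_0$ and $C[0,1]$. We also prove a converse for the
spaces $c_0(X)$.

\smallskip
In Section~7 we show that ``residual set'' cannot be replaced by ``dense
manifold'', even on a Hilbert space. The example answers
\cite[Problem~1]{BBMP2} in the negative. The analogous problem for sequences
of operators was solved by Arbieto and Saavedra \cite{AS}.

\section{Notation and preliminaries}

The letter $X$ stands for a Banach space over $\K=\mathbb R$ or
$\mathbb C$, and $L(X)$ for the algebra of its bounded operators. Intervals
of times consist of integers, and $|A|$ is the cardinality of $A$. For
$T\in L(X)$ and $t>0$, let
$$
d_N(x,t):=\frac{|\{j\in[1,N]:\|T^jx\|>t\}|}{N},\qquad
\psi(t)=\psi_T(t):=\sup_{\|x\|\le1,\ N\in\N}d_N(x,t).
$$
The function $\psi$ is taken from \cite{LL}, where it is shown that $T$ is
mean-L-stable if and only if $\psi\not\equiv1$. Note that
$M_N(x)=\int_0^\infty d_N(x,t)\,dt$. More generally, the layer-cake formula
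shows that finite measures $\nu_1,\nu_2$ on $[0,\infty)$ satisfy, for every
gauge $\Phi$,
\begin{equation}\label{compare}
\nu_1((t,\infty))\le\nu_2((t,\infty))\ \text{ for all }t>0
\quad\Longrightarrow\quad \int\Phi\,d\nu_1\le\int\Phi\,d\nu_2.
\end{equation}
The \emph{blocks} of $[1,N]$ are the intervals $(L/2,L]$ with
$L=\lfloor N/2^i\rfloor\ge1$, $i\ge0$. They partition $[1,N]$, and the sum
of $L^\alpha$ over the blocks is at most $N^\alpha/(1-2^{-\alpha})$ for
each $\alpha>0$.

\begin{theorem}[{\cite[Theorems 5, 17, 22 and Remark 18]{BBP}}]\label{known}
Let $T\in L(X)$, and let $\mathcal I$ be the set of its absolutely mean
irregular vectors.
\begin{itemize}
\item[\rm(a)] $T$ is mean Li-Yorke chaotic if and only if
$\mathcal I\ne\emptyset$. In this case $\mathcal I\cap Y$ is residual in
$Y$ for some infinite-dimensional closed invariant subspace $Y$.
\item[\rm(b)] If $T$ is densely mean Li-Yorke chaotic, then $\mathcal I$ is
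residual in $X$. The converse holds when $X$ is separable.
\item[\rm(c)] If $\{x:\liminf_N M_N(x)=0\}$ is dense and $T$ is not
absolutely Ces\`aro bounded, then $\mathcal I$ is residual in $X$.
\end{itemize}
\end{theorem}

An orbit is \emph{distributionally unbounded} if $\|T^jx\|\to\infty$ along a
set of upper density one. If, in addition, $T^jx\to0$ along a set of upper
density one, then $x$ is \emph{distributionally irregular}. An operator is
distributionally chaotic precisely when it has such a vector \cite{BBMP},
and this is all we need to know about that notion. By Markov's inequality,
strongly mean irregular vectors are distributionally irregular.

\smallskip
Let $(\eps_i)$ be independent random signs. A Banach space $Z$ has
\emph{type} $p\in[1,2]$, respectively \emph{cotype} $q\in[2,\infty)$, if
there is a constant $\tau$, respectively $\gamma$, such that
$$
\E\Big\|\sum\eps_iz_i\Big\|\le\tau\Big(\sum\|z_i\|^p\Big)^{1/p},
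\quad\text{respectively}\quad
\Big(\sum\|z_i\|^q\Big)^{1/q}\le\gamma\,\E\Big\|\sum\eps_iz_i\Big\|,
$$
for all finite families in $Z$. The type is \emph{nontrivial} if $p>1$.
By the Maurey--Pisier theorem, a space without finite cotype contains
$2$-isomorphic copies of all the spaces $\ell^\infty_n$. In particular,
nontrivial type implies finite cotype. If $Z$ has cotype $q$, then so does
$L^1(\mu;Z)$, by Minkowski's inequality. See \cite{DJT} for these facts and
for Kahane's contraction principle.

\section{A trichotomy for the distribution of orbit norms}

Let $\|x\|\le1$, $N\in\N$ and $s\ge1$. An \emph{$s$-excursion} is a maximal
interval $(a,b]\subset[1,N]$ on which $\|T^jx\|>s$. Every such interval
satisfies $\|T^ax\|\le s$, also when $a=0$. This decomposition was used by
Arnold \cite[Theorem~3.1]{Ar} for absolutely Ces\`aro bounded operators.

\begin{lemma}\label{submult}
If $\|x\|\le1$ and $s,t\ge1$, then $d_N(x,st)\le\psi(t)\,d_N(x,s)$.
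Consequently, $\psi(st)\le\psi(s)\psi(t)$.
\end{lemma}

\begin{proof}
Each $j\in[1,N]$ with $\|T^jx\|>st$ lies in an $s$-excursion. The number of
these times in the excursion $(a,b]$ is
$(b-a)\,d_{b-a}(T^ax/s,t)\le(b-a)\psi(t)$, and the lengths of the
excursions add up to $Nd_N(x,s)$.
\end{proof}

Hence, if $\psi\not\equiv1$, we can fix $K>1$ such that
\begin{equation}\label{K}
\psi(K)\le\frac1{32}.
\end{equation}
Taking $N=1$ in the definition of $\psi$, we see that $\|T\|\le K$. For
$\|x\|\le1$ and $L\in\N$, put
$$
G_L=G_L(x):=\{j\in[0,L):\|T^jx\|\le K\}.
$$
Since $0\in G_L$, \eqref{K} gives $|G_L|\ge L/2$. Therefore
\begin{equation}\label{cover}
|\{n\in[1,L]:j\in G_L+n\}|=|G_j|\ge L/4\qquad\text{for all }j\in(L/2,L].
\end{equation}

We shall add up randomly chosen points of the orbit, in the spirit of
Stein's maximal principle \cite{St}. Random signs on $G_L$ are used in the
Hilbert space argument of \cite{LL}, and randomly thinned sums appear in
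\cite[Theorem~4.1]{Ar}; see also the earlier work \cite{CCEL,Cu}.

Given $0<\theta\le1$, let $(\xi_j)_{j\ge0}$ be independent random variables
which take each of the values $\pm1$ with probability $\theta/2$ and vanish
otherwise. For a finite set $A$ of times, put
$$
S:=\{j:\xi_j\ne0\},\qquad W(A):=\sum_{j\in A}\xi_jT^jx,\qquad
R_\theta(A):=\E\|W(A)\|.
$$
The vectors $T^nW(A)$ and $W(A+n)$ have the same distribution. If
$A\subset B$, then symmetry gives
\begin{equation}\label{sym}
R_\theta(A)\le R_\theta(B)\quad\text{and}\quad
\PP(\|W(B)\|>t)\ge\tfrac12\PP(\|W(A)\|>t).
\end{equation}
Moreover,
\begin{equation}\label{hit}
\PP(S\cap A\ne\emptyset)\ge1-e^{-\theta|A|}\ge\tfrac12\min\{1,\theta|A|\}.
\end{equation}
In the next two lemmas we assume \eqref{K}, and we fix $\|x\|\le1$,
$L\in\N$ and $t>0$.

\begin{lemma}\label{transfer}
If $\frac1L\sum_{n=1}^L\PP(\|W(G_L+n)\|>t)\ge\frac3{64}$, then
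$$
t\le64K\,R_\theta(G_L)\le64K^2\theta L.
$$
\end{lemma}

\begin{proof}
The average in the hypothesis equals $\E\,d_L(W(G_L),t)$. By \eqref{K},
$d_L(w,t)\le1/32$ whenever $\|w\|\le t/K$. Thus
$$
\frac3{64}\le\frac1{32}+\PP(\|W(G_L)\|>t/K)
\le\frac1{32}+\frac{K R_\theta(G_L)}{t}.
$$
Finally, $R_\theta(G_L)\le\theta KL$ by the triangle inequality.
\end{proof}

\begin{lemma}\label{sample}
Suppose that $F:=\{j\in(L/2,L]:\|T^jx\|>t\}$ has $k\ge1$ elements. Take
$\theta:=1/k$ and
$$
U:=\{n\in[1,L]: j+n\in F\text{ for some }j\in S\cap G_L\}.
$$
Then $\E|U|\ge L/8$ and $t\le64K\,R_{1/k}(G_L)\le64K^2L/k$.
\end{lemma}

\begin{proof}
The numbers $r_n:=|G_L\cap(F-n)|$ are at most $k$, and
$\sum_{n=1}^Lr_n\ge kL/4$ by \eqref{cover}. By \eqref{hit},
$\PP(n\in U)\ge r_n/(2k)$, which proves the first assertion.

Now condition on $S$. If $n\in U$, then $T^nW(G_L)$ is a sum with
independent random signs, one of whose terms has norm greater than $t$. So
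its norm exceeds $t$ with conditional probability at least $1/2$. The
average in Lemma~\ref{transfer} is therefore at least $1/16$, and that
lemma applies.
\end{proof}

\begin{theorem}\label{tri}
Each $T\in L(X)$ has exactly one of the following properties:
\begin{itemize}
\item[\rm(A)] $\psi\equiv1$;
\item[\rm(B)] there is $C\ge1$ such that $1/t\le\psi(t)\le C/t$ for all
$t\ge1$;
\item[\rm(C)] $T$ is absolutely Ces\`aro bounded.
\end{itemize}
The set of vectors with distributionally unbounded orbit is residual in
case {\rm(A)} and empty otherwise. In case {\rm(B)}, for each
$\Lambda\ge1$ there are $\|x\|\le1$ and $N\in\N$ with
\begin{equation}\label{levels}
d_N(x,t)\ge\frac1{2Ct}\qquad\text{for all }1\le t\le\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that (A) fails, and fix $K$ as in \eqref{K}. Summing the estimate
$k\le64K^2L/t$ of Lemma~\ref{sample} over the blocks of $[1,N]$, we obtain
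$\psi(t)\le128K^2/t$ for all $t>0$. If (B) also fails, then $\psi(s)<1/s$
for some $s\ge1$. As $\psi$ is nonincreasing, we may take $s>1$, and then
$\psi(s)\le s^{-p}$ for some $p>1$. Lemma~\ref{submult} gives
$\psi(t)\le s^pt^{-p}$ for $t\ge1$. Hence $\int_0^\infty\psi<\infty$, which
implies (C).

Assume (B), and choose $\|x\|\le1$ and $N$ with
$d_N(x,\Lambda)\ge1/(2\Lambda)$. For $1\le t\le\Lambda$,
Lemma~\ref{submult} yields
$$
\frac1{2\Lambda}\le\psi(\Lambda/t)\,d_N(x,t)\le\frac{Ct}{\Lambda}\,d_N(x,t).
$$
This is \eqref{levels}. It gives $M_N(x)\ge(\log\Lambda)/(2C)$, so (B)
excludes (C). Both (B) and (C) imply $\psi(t)\to0$. Hence they exclude (A),
as well as distributionally unbounded orbits.

The residuality in case (A) is essentially known \cite{BBMP,JL,LL}, but the
proof is short. For $m\in\N$, consider the open set
$$
O_m:=\{x:d_N(x,m)>1-1/m\text{ for some }N\}.
$$
Given $z\in X$ and $\eps>0$, (A) provides $\|y\|\le\eps$ and $N$ with
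$d_N(y,4m^2)>1-1/(2m)$. Let $z_i:=z+iy/(2m)$ for $1\le i\le2m$. If
$\|T^jy\|>4m^2$, then $\|T^jz_i\|\le m$ for at most one $i$. So, for some
$i$, this happens at no more than $N/(2m)$ such times $j\le N$, and then
$z_i\in O_m$. Thus $O_m$ is dense. If $x$ belongs to every $O_m$, with
corresponding integers $N_m$, then $N_m\to\infty$. The set
$\bigcup_m\{j\le N_m:\|T^jx\|>m\}$ has upper density one, and
$\|T^jx\|\to\infty$ along it.
\end{proof}

\begin{definition}
An operator with property (B) will be called \emph{critical}.
\end{definition}

\begin{remark}\label{crit}
Properties (A) and (C), and hence (B), are preserved by equivalent
renormings. If $X$ is separable, $T$ is critical and $\bigcup_n\ker T^n$ is
dense, then $T$ is densely mean Li-Yorke chaotic by Theorem~\ref{known},
and it is not distributionally chaotic by Theorem~\ref{tri}.
\end{remark}

\begin{example}[Li and Li]\label{LiLi}
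Let $E:=\big(\bigoplus_{i\ge0}\ell^1([2^i,2^{i+1}))\big)_{c_0}$ and
$(Vx)_m:=\frac{m+1}{m}x_{m+1}$. By \cite[Theorem~1.4]{LL}, $V$ is bounded
on $E$ and $\psi_V(t)=O(1/t)$; the real case follows from the complex one
by restriction. Since $M_N(e_N)=\sum_{i<N}1/i$, the operator $V$ is
critical, and Remark~\ref{crit} applies to it.
\end{example}

\section{Mean Li-Yorke chaos and $\Phi$-mean irregular vectors}

Estimate \eqref{levels} concerns one orbit at many levels simultaneously.
This is what leads to the integral test.

\begin{theorem}\label{main}
Let $\Phi$ be a gauge satisfying \eqref{test}. For an operator $T$ on an
arbitrary Banach space $X$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ is mean Li-Yorke chaotic;
\item[\rm(ii)] $T$ has a $\Phi$-mean irregular vector;
\item[\rm(iii)] the $\Phi$-mean irregular vectors are residual in some
infinite-dimensional closed invariant subspace.
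\end{itemize}
If $T$ is densely mean Li-Yorke chaotic, these vectors are residual in $X$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{known}(a).
For the other assertions, by Theorem~\ref{known}(a),(b), it is enough to
prove the following claim and to apply it to $T|_Y$ or to $T$: \emph{if $T$
is not absolutely Ces\`aro bounded, then \eqref{Phi} holds on a residual
set.}

In case (A) this follows from Theorem~\ref{tri}, since $\Phi$ is unbounded.
In case (B), consider the open sets
$$
O_m:=\Big\{y:\frac1N\sum_{j=1}^N\Phi(\|T^jy\|/m)>m\text{ for some }N\Big\}.
$$
Every vector in their intersection satisfies \eqref{Phi}, so we need only
show that they are dense. Fix $m$, $z\in X$ and $\eps>0$, and put
$c:=\eps/m$. Let $x$ and $N$ be as in \eqref{levels}. We apply
\eqref{compare} to the measure $(2C)^{-1}t^{-2}dt$ on $[1,\Lambda]$ and to
the empirical distribution of the numbers $\|T^jx\|$, $1\le j\le N$. This
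gives
$$
\frac1N\sum_{j=1}^N\Phi(c\|T^jx\|)
\ge\frac1{2C}\int_1^\Lambda\frac{\Phi(ct)}{t^2}\,dt,
$$
which exceeds $2m$ when $\Lambda$ is large. For each $j$, one of the
vectors $T^j(z\pm\eps x)$ has norm at least $\eps\|T^jx\|$. Hence
$$
\Phi(\|T^j(z+\eps x)\|/m)+\Phi(\|T^j(z-\eps x)\|/m)\ge\Phi(c\|T^jx\|).
$$
Averaging over $j$, we find that $z+\eps x$ or $z-\eps x$ lies in $O_m$.
\end{proof}

To see that \eqref{test} is needed, one could use Example~\ref{LiLi}. The
following variation on it shows that reflexivity does not help.

\begin{example}\label{reflexive}
There is a critical operator on a separable reflexive space which is
densely mean Li-Yorke chaotic and not distributionally chaotic.

\smallskip
Let $m_k:=2^{k^2}$ for $k\ge0$. For a scalar sequence $x$, put
$$
\alpha_m(x):=\frac1m\sum_{i=1}^m|x_i|,\quad
a_k(x):=\max_{m_k\le m<m_{k+1}}\alpha_m(x),\quad
\|x\|:=\Big(\sum_{k\ge0}4^ka_k(x)^2\Big)^{1/2}.
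$$
The space $X:=\{x:\|x\|<\infty\}$ is isometric to a closed subspace of an
$\ell^2$-sum of finite-dimensional spaces, so it is reflexive. Finitely
supported sequences are dense in it, by dominated convergence. Let $T$ be
the unweighted backward shift.

Let $m_l\le N<m_{l+1}$ and $1\le n\le N$, and put
$h(n):=\max_{m\le N}\alpha_m(T^nx)$. For $m>N$ we have
$\alpha_m(T^nx)\le2\alpha_{2m}(x)$. Since $2m_{k+1}\le m_{k+2}$, it follows
that
$$
a_k(T^nx)\le\mathbf 1_{\{k\le l\}}h(n)+2a_k(x)+2a_{k+1}(x),
\quad\text{so}\quad \|T^nx\|\le2^{l+1}h(n)+3\|x\|.
$$
The case $N=1$ shows that $T$ is bounded. By the one-sided
Hardy--Littlewood maximal inequality,
$$
|\{n\in[1,N]:h(n)>v\}|\le\frac1v\sum_{i=1}^{2N}|x_i|
\le\frac{2N\,2^{-l}\|x\|}{v}.
$$
Therefore $\psi(t)\le4/(t-3)$ for $t>3$.

Now take $N=m_{l+1}$. Then $\|e_N\|\le\sum_{k>l}2^k/m_k\le2^{l+2}/N$,
whereas $\|e_i\|\ge2^l/i$ for $m_l\le i<N$. Hence
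$$
M_N(e_N)\ge\frac{2^l}{N}\log\frac{m_{l+1}}{m_l}
\ge\frac{(2l+1)\log2}{4}\,\|e_N\|.
$$
So $T$ is not absolutely Ces\`aro bounded. It is therefore critical, and
Remark~\ref{crit} applies.
\end{example}

\begin{corollary}
For a gauge $\Phi$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\Phi$ satisfies \eqref{test};
\item[\rm(ii)] every mean Li-Yorke chaotic operator on a Banach space has a
$\Phi$-mean irregular vector;
\item[\rm(iii)] every densely mean Li-Yorke chaotic operator on a separable
reflexive space has a vector $x$ with
$\sup_N\frac1N\sum_{j=1}^N\Phi(\|T^jx\|)=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
In view of Theorem~\ref{main}, only (iii) $\Rightarrow$ (i) requires an
argument. Let $T$ be as in Example~\ref{reflexive}, let $x\ne0$ and put
$a:=C\|x\|$, with $C$ as in (B). Then $d_N(x,t)\le\min\{1,a/t\}$, and
\eqref{compare} gives
$$
\frac1N\sum_{j=1}^N\Phi(\|T^jx\|)\le a\int_a^\infty\frac{\Phi(t)}{t^2}\,dt
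\qquad\text{for all }N.
$$
If (i) fails, the right-hand side is finite, so (iii) fails.
\end{proof}

\section{Mean Li-Yorke chaos and strongly mean irregular vectors}

By Theorem~\ref{tri}, critical operators are the only obstacle to a much
stronger conclusion. We now exclude them on a large class of spaces. If $X$
itself has type $p>1$, this is quick: in Lemma~\ref{sample} one has
$R_{1/k}(G_L)\le\tau K(L/k)^{1/p}$, whence $\psi(t)=O(t^{-p})$. On $L^1$
this argument gains nothing, and we shall instead add up the contributions
of many levels of one orbit.

\begin{theorem}\label{L1}
Suppose that $X$ is isomorphic to a closed subspace of $L^1(\mu;Z)$, where
$Z$ has nontrivial type. Then no operator on $X$ is critical.
\end{theorem}

\begin{proof}
We may assume that $X\subset L^1(\mu;Z)$ isometrically. Let $Z$ have type
$p>1$ with constant $\tau$, let $p':=p/(p-1)$, and let $q<\infty$ be a
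cotype of $X$. Suppose that $T\in L(X)$ is critical. Fix $C$ as in (B) and
$K$ as in \eqref{K}. The constants implied by $\lesssim$ and $\gtrsim$
depend only on $C$, $K$ and $Z$.

For $x\in X$, a finite set $A$ of times and an integer $k\ge0$, define
$$
\Sigma_k(x,A):=\int\max_{A'\subset A,\ |A'|\le k}\
\sum_{j\in A'}\|(T^jx)(\omega)\|_Z\,d\mu(\omega).
$$
This quantity increases with $k$ and with $A$. For pairwise disjoint sets
$A_i$, it satisfies
\begin{equation}\label{super}
\sum_i\Sigma_{k_i}(x,A_i)\le\Sigma_{\sum_ik_i}\Big(x,\bigcup_iA_i\Big).
\end{equation}

\noindent\emph{Step 1.} For $k\ge1$ we have the Rosenthal-type estimate
\begin{equation}\label{ros}
\frac1{2k}\Sigma_k(x,A)\le R_{1/k}(A)\le
\frac{2\tau}{k}\,\Sigma_k(x,A)^{1/p'}\Big(\sum_{j\in A}\|T^jx\|\Big)^{1/p}.
\end{equation}
To prove it, fix $\omega$ and put $h_j:=\|(T^jx)(\omega)\|_Z$ for $j\in A$.
Let $H$ be the sum of the $k$ largest $h_j$ (of all of them if $|A|\le k$),
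and let $H'\ge H$ be the sum of all the $h_j$. Conditioning on $S$, we get
$$
\E\max_{j\in S\cap A}h_j\le\E\|W(A)(\omega)\|_Z
\le\tau\,\E\Big(\sum_{j\in S\cap A}h_j^p\Big)^{1/p},
$$
where an empty maximum is $0$. By \eqref{hit}, the left-hand side is at
least
$$
\frac1{2k}\int_0^\infty\min\{k,|\{j\in A:h_j>v\}|\}\,dv=\frac H{2k}.
$$
On the right-hand side, we separate the $k$ largest terms from the others,
each of which is at most $H/k$. Jensen's inequality gives
$$
\E\Big(\sum_{j\in S\cap A}h_j^p\Big)^{1/p}
\le\frac Hk+\Big(\Big(\frac Hk\Big)^{p-1}\frac{H'}k\Big)^{1/p}
\le\frac2k\,H^{1/p'}(H')^{1/p}.
$$
Integration in $\omega$ and H\"older's inequality yield \eqref{ros}.

\smallskip
\noindent\emph{Step 2.} If $\|y\|\le1$, $N\in\N$, $t>0$ and
$k:=Nd_N(y,t)$, then
\begin{equation}\label{local}
tk\lesssim\Sigma_k(y,G_N(y))^{1/p'}N^{1/p}.
\end{equation}
Indeed, suppose that the block $(L/2,L]$ contains $k_L\ge1$ times $j$ with
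$\|T^jy\|>t$. Lemma~\ref{sample} and \eqref{ros}, applied to $y$, give
$$
tk_L\le128K\tau\,\Sigma_k(y,G_N(y))^{1/p'}(KL)^{1/p}.
$$
Summing over the blocks of $[1,N]$ proves \eqref{local}.

\smallskip
\noindent\emph{Step 3.} Fix $J\in\N$ and put $\Lambda:=K^{2J}$. By (B),
there are $\|x\|\le1$ and $N$ such that
$$
k:=Nd_N(x,\Lambda)\ge\frac N{2\Lambda}.
$$
From now on, random sums are formed with this $x$ and with $\theta:=1/k$.
Let
$$
A_l:=\{j\in[1,N]:K^{2l-2}<\|T^jx\|\le K^{2l}\}\quad(1\le l\le J),\qquad
B:=\bigcup_{l=1}^JA_l.
$$
We claim that
\begin{equation}\label{lower}
R_\theta(B)\gtrsim J^{1/q}\Lambda.
\end{equation}

Fix $l$ and put $s:=K^{2l-1}$. For each $s$-excursion $I=(a,b]$, let $k_I$
be the number of $j\in I$ with $\|T^jx\|>\Lambda$, and let
$$
\Gamma_I:=a+G_{b-a}(T^ax/s)=\{j\in[a,b):\|T^jx\|\le Ks\}.
$$
Then $\sum_Ik_I=k$, and the sets $\Gamma_I$ are pairwise disjoint. They are
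contained in $A_l$. This is clear except at the point $a$, and there
$\|T^ax\|\ge\|T^{a+1}x\|/K>K^{2l-2}\ge1$, which also shows that $a\ne0$.
We apply \eqref{local} to the vector $T^ax/s$, the length $|I|$ and the
level $\Lambda/s$. After multiplication by $s$, it reads
$$
\Lambda k_I\lesssim\Sigma_{k_I}(x,\Gamma_I)^{1/p'}(s|I|)^{1/p}.
$$
Moreover, $\sum_Is|I|=sNd_N(x,s)\le CN\le2C\Lambda k$. Summing over $I$ and
using H\"older's inequality and \eqref{super}, we obtain
$$
\Lambda k\lesssim\Sigma_k(x,A_l)^{1/p'}(\Lambda k)^{1/p}.
$$
Thus $\Sigma_k(x,A_l)\gtrsim\Lambda k$, and $R_\theta(A_l)\gtrsim\Lambda$ by
\eqref{ros}. The vectors $W(A_l)$ are independent and symmetric, so cotype
and Jensen's inequality give
$$
R_\theta(B)\gtrsim\E\Big(\sum_{l=1}^J\|W(A_l)\|^q\Big)^{1/q}
\ge\Big(\sum_{l=1}^JR_\theta(A_l)^q\Big)^{1/q}.
$$
This proves \eqref{lower}.

\smallskip
\noindent\emph{Step 4.} We show that, on the other hand,
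$R_\theta(B)\lesssim\Lambda$. Fix a block $(L/2,L]$ of $[1,N]$, and put
$D:=B\cap(L/2,L]$, $r:=R_\theta(D)$ and
$$
\sigma^2:=\theta\sum_{j\in D}\|T^jx\|^2
\le\theta L\int_0^\Lambda2v\,d_L(x,v)\,dv\le2C\theta L\Lambda.
$$
Suppose that $r>32\sigma$. Let $D_n:=D\cap(G_L(x)+n)$ for $1\le n\le L$. By
\eqref{cover},
$$
\frac1L\sum_{n=1}^LW(D_n)=\sum_{j\in D}c_j\xi_jT^jx
\quad\text{with all }c_j\ge\frac14.
$$
The contraction principle gives $\frac1L\sum_nR_\theta(D_n)\ge r/4$. Since
$R_\theta(D_n)\le r$ for every $n$, at least $L/8$ values of $n$ satisfy
$R_\theta(D_n)\ge r/8$.

Replacing $\xi_j$ by an independent copy $\xi_j'$ changes $\|W(D_n)\|$ by
at most $|\xi_j-\xi_j'|\,\|T^jx\|$. So the Efron--Stein inequality
\cite[Theorem~3.1]{BLM} gives
$$
\operatorname{Var}\|W(D_n)\|
\le\frac12\sum_{j\in D_n}\E(\xi_j-\xi_j')^2\,\|T^jx\|^2\le\sigma^2.
$$
For the above values of $n$, Chebyshev's inequality yields
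$\PP(\|W(D_n)\|>r/16)\ge3/4$. By \eqref{sym},
$\PP(\|W(G_L+n)\|>r/16)\ge3/8$. Lemma~\ref{transfer} now shows that
$r\le1024K^2\theta L$.

Whether or not $r>32\sigma$, we have proved that
$r\lesssim\theta L+(\theta L\Lambda)^{1/2}$. Summing over the blocks and
using $\theta N\le2\Lambda$, we obtain $R_\theta(B)\lesssim\Lambda$. This
contradicts \eqref{lower} when $J$ is large.
\end{proof}

\begin{theorem}\label{strong}
Let $X$ be as in Theorem~\ref{L1}. For instance, $X$ may be any space of
nontrivial type or any closed subspace of $L^p(\mu)$, $1\le p<\infty$. For
$T\in L(X)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ is mean Li-Yorke chaotic;
\item[\rm(ii)] $T$ has a strongly mean irregular vector;
\item[\rm(iii)] the strongly mean irregular vectors are residual in some
infinite-dimensional closed invariant subspace.
\end{itemize}
In particular, mean Li-Yorke chaos implies distributional chaos on $X$.
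\end{theorem}

\begin{proof}
As before, (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Assume (i), and let
$Y$ be given by Theorem~\ref{known}(a). The operator $T|_Y$ is not
absolutely Ces\`aro bounded, and it is not critical by Theorem~\ref{L1}
applied to $Y$. By Theorem~\ref{tri}, the vectors with distributionally
unbounded orbit are residual in $Y$. So are the absolutely mean irregular
vectors, and (iii) follows.
\end{proof}

\begin{corollary}
If $X$ is as in Theorem~\ref{L1}, then every mean Li-Yorke chaotic
$C_0$-semigroup on $X$ is distributionally chaotic.
\end{corollary}

\begin{proof}
A $C_0$-semigroup has either of these properties if and only if its
time-one operator does; see \cite[Section~7]{BBP} and \cite{ABMP}.
\end{proof}

\begin{example}\label{c0}
Every separable Banach space containing $c_0$, such as $c_0$ or $C[0,1]$,
supports a mean Li-Yorke chaotic operator which is not distributionally
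chaotic.

\smallskip
We use Sobczyk's theorem \cite[Section~2.5]{AK}: an operator from a
subspace of a separable Banach space into $c_0$ extends to the whole space.
It shows that our space is isomorphic to $c_0\oplus X'$ for some $X'$.
Using the zero operator on $X'$, we need only treat $c_0$.

The space $E$ of Example~\ref{LiLi} is a $c_0$-sum of finite-dimensional
spaces, so after renorming we may regard it as a closed subspace of $c_0$.
Extend $V$ to $\widetilde V\in L(c_0)$. Choose functionals $\varphi_i$ of
norm at most one on $c_0$ whose common kernel is $E$, and put
$Qy:=(2^{-i}\varphi_i(y))_{i\in\N}$. On $c_0(c_0)\cong c_0$, define
$$
T(x_0,x_1,x_2,\ldots):=(\widetilde Vx_0,Qx_0,x_1,x_2,\ldots).
$$
For $n\ge1$ we have $\|T^nx\|\ge\sup\{\|Qx_0\|,\|x_1\|,\|x_2\|,\ldots\}$.
Hence every vector with $\liminf_n\|T^nx\|=0$ lies in
$E\times\{0\}\times\{0\}\times\cdots$, where $T$ acts as $V$. Thus $T$ has
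an absolutely mean irregular vector and no distributionally irregular
vector.
\end{example}

\begin{question}
Is there a critical operator on a Banach space of finite cotype?
\end{question}

\section{Dense mean Li-Yorke chaos and cotype of the dual}

In Example~\ref{c0} the chaotic behaviour is confined to a proper closed
subspace. We shall see that on $c_0$ and $C[0,1]$ no such example can be
densely mean Li-Yorke chaotic. The next proof is modelled on the
extrapolation arguments of Maurey's factorization theory \cite{Ma}.

\begin{theorem}\label{dual}
If $X^*$ has finite cotype, then no operator on $X$ is critical.
\end{theorem}

\begin{proof}
Let $X^*$ have cotype $q$ with constant $\gamma$, and put $p:=q/(q-1)>1$.
Suppose that $T$ is critical, with $C$ and $K$ as before. The numbers
$$
\beta_N:=\sup\{M_L(x):\|x\|\le1,\ L\le N\}
$$
are finite and tend to infinity. Fix $N$ with $\beta_N\ge1$.

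Let $\|x\|\le1$, $L\le N$ and $t>0$, and let $F$, $k\ge1$ and $U$ be as in
Lemma~\ref{sample}. For each outcome of $S$, split $U$ into disjoint sets
$U_j$, $j\in S\cap G_L$, such that $j+U_j\subset F$. For $n\in U_j$, choose
$f_n\in X^*$ of norm one with $f_n(T^{n+j}x)=\|T^{n+j}x\|>t$. Put
$$
g_j:=\frac1L\sum_{n\in U_j}f_n\circ T^n.
$$
As the sets $U_j$ are disjoint, $\|\sum_j\pm g_j\|\le\beta_N$ for all
choices of signs. By H\"older's inequality and cotype,
$$
\frac{t|U|}{L}\le\sum_jg_j(T^jx)\le K\sum_j\|g_j\|
\le K\gamma\beta_N\,|S\cap G_L|^{1/p}.
$$
Taking expectations gives $t/8\le K\gamma\beta_N(L/k)^{1/p}$, that is,
$k\le L(8K\gamma\beta_N/t)^p$. Summation over blocks yields
$$
d_n(x,t)\le2(8K\gamma\beta_N/t)^p\qquad(\|x\|\le1,\ n\le N,\ t>0).
$$
Choose $\rho\ge1$, independent of $N$, such that
$2(8K\gamma)^p\rho^{1-p}/(p-1)\le1/2$. We integrate $d_n(x,t)$, using the
last estimate for $t>\rho\beta_N$ and the bound $\min\{1,C/t\}$ for
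$t\le\rho\beta_N$. The result is
$$
\beta_N\le1+C\log(\rho\beta_N)+\frac{\beta_N}2,
$$
which is impossible for large $N$.
\end{proof}

\begin{remark}
Theorems~\ref{L1} and~\ref{dual} say that mean-L-stability and absolute
Ces\`aro boundedness are equivalent for all operators on the spaces in
question. This contains the equivalences of these two properties in
\cite[Theorem~1.2]{LL}, and removes the positivity assumed there for AL-
and AM-spaces.
\end{remark}

\begin{corollary}\label{dense}
Suppose that $X^*$ has finite cotype, or that $X$ is as in
Theorem~\ref{L1}. Then every densely mean Li-Yorke chaotic operator on $X$
has a residual set of strongly mean irregular vectors. For separable $X$,
this property characterizes dense mean Li-Yorke chaos.
\end{corollary}

\begin{proof}
Such an operator is neither absolutely Ces\`aro bounded nor critical. Now
apply Theorems~\ref{tri} and~\ref{known}(b).
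\end{proof}

The corollary applies to $c_0$, $C[0,1]$ and $L^\infty(\mu)$, whose duals
are $L^1$ spaces. For spaces of the form $c_0(X)$, the cotype condition is
exactly the right one.

\begin{theorem}
For a separable Banach space $X$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $X^*$ has finite cotype;
\item[\rm(ii)] every densely mean Li-Yorke chaotic operator on $c_0(X)$ has
a residual set of strongly mean irregular vectors;
\item[\rm(iii)] every densely mean Li-Yorke chaotic operator on $c_0(X)$ is
distributionally chaotic.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): The space $c_0(X)^*=\ell^1(X^*)$ has finite cotype,
so Corollary~\ref{dense} applies. The implication (ii) $\Rightarrow$ (iii)
is clear.

\smallskip
\noindent(iii) $\Rightarrow$ (i): If (i) fails, there are operators
$J_n:\ell^\infty_n\to X^*$ with $\|a\|\le\|J_na\|\le2\|a\|$. Write
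$J_n=Q_n^*$, where $Q_n:X\to\ell^1_n$. Then $\|Q_n\|\le2$, and the image
under $Q_n$ of the unit ball of $X$ contains the open unit ball of
$\ell^1_n$. Lifting the unit vectors, we obtain a linear right inverse of
$Q_n$ of norm at most $2$. Taking $c_0$-sums over $n=2^i$, we see that
$c_0(X)$ is isomorphic to $E\oplus X'$ for some $X'$, with $E$ as in
Example~\ref{LiLi}. Remark~\ref{crit}, applied to $V\oplus0$, shows that
(iii) fails.
\end{proof}

\section{Failure of dense lineability}

A vector $x$ is \emph{irregular} if $\liminf_n\|T^nx\|=0$ and
$\limsup_n\|T^nx\|=\infty$. An (\emph{absolutely mean}) \emph{irregular
manifold} is a vector subspace whose nonzero elements are all (absolutely
mean) irregular. By \cite[Theorem~29]{BBP}, a mean Li-Yorke chaotic operator
on a separable space has a dense absolutely mean irregular manifold,
provided that $\lim_NM_N(x)=0$ on a dense set. The next theorem shows that
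this limit cannot be replaced by a lower limit. It also settles
\cite[Problem~1]{BBMP2}, which asks whether dense Li-Yorke chaos implies the
existence of a dense irregular manifold. The idea of controlling orbits
through linear forms on a two-dimensional quotient appears in Aug\'e's work
\cite{Au}; see \cite{AS,LM} for related failures of dense lineability.

\begin{theorem}
There is an operator $T$ on a separable Hilbert space $H$ such that:
\begin{itemize}
\item[\rm(a)] the strongly mean irregular vectors are residual in $H$;
\item[\rm(b)] every dense vector subspace of $H$ contains a vector $x$ with
$\|T^nx\|\to\infty$.
\end{itemize}
Thus $T$ is densely mean Li-Yorke chaotic, hence densely Li-Yorke chaotic,
but has no dense irregular manifold.
\end{theorem}

\begin{proof}
For pairs of polynomials $f,g\in\K[z]^2$, let $\det(g,f)\in\K[z]$ be their
determinant, and let $\|f\|_1$ be the sum of the moduli of all the
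coefficients of $f$. Consider the pairs $g/|g(0)|$, where $g$ has rational
(or complex rational) coefficients, $g(0)\ne0$, and $|\cdot|$ is the
Euclidean norm. Let $(g_k)_{k\ge1}$ list each of them infinitely often.
Choose positive integers $n_k$ with
$$
2^{n_k}\ge2^k\|g_k\|_1\qquad\text{and}\qquad n_{k+1}\ge k\,8^{n_k}.
$$
In particular, $n_k\ge k$. Put $w_k(n):=2^{n-2n_k}$ for $0\le n<3n_{k+1}$,
and $w_k(n):=0$ for $n\ge3n_{k+1}$. If $\det(g_k,f)=\sum_nc_nz^n$, define
$$
q_k(f):=\Big(\sum_nw_k(n)^2|c_n|^2\Big)^{1/2},\qquad\text{and let}\qquad
\|f\|:=\Big(\sum_{k\ge1}q_k(f)^2\Big)^{1/2}.
$$
If $f$ has degree at most $D$ and $0\le n\le n_k$, then
\begin{equation}\label{small}
q_k(z^nf)\le2^{n+D-2n_k}\|g_k\|_1\|f\|_1\le2^{D-k}\|f\|_1.
\end{equation}
So $\|f\|<\infty$. Since $(1,0)$ and $(0,1)$ occur infinitely often among
the $g_k$, we obtain an inner product norm for which $f\mapsto f(0)$ is
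continuous. Let $H$ be the completion, and let $\pi:H\to\K^2$ be the
extension of this map. As $w_k(n+1)\le2w_k(n)$, multiplication by $z$
extends to an operator $T$ on $H$ with $\|T\|\le2$.

\smallskip
\noindent(b): The coefficient of $z^n$ in $\det(g_k,z^nf)$ is
$\det(g_k(0),f(0))$. By density, every $x\in H$ satisfies
$$
\|T^nx\|\ge2^k\,|\det(g_k(0),\pi x)|\qquad\text{for }3n_k\le n<3n_{k+1}.
$$
Since $|g_k(0)|=1$, the set of $v$ in the unit ball of $\K^2$ with
$|\det(g_k(0),v)|<k^{-2}$ has Lebesgue measure $O(k^{-2})$. By the
Borel--Cantelli lemma, there is $v$ such that $|\det(g_k(0),v)|\ge k^{-2}$
for all large $k$. Then $\|T^nx\|\to\infty$ whenever $\pi x=v$. The map
$\pi$ sends every dense subspace of $H$ onto $\K^2$, so (b) holds.

\smallskip
\noindent(a): Let $g=g_k$ have degree $D$, and let $3n_k\le n\le n_{k+1}$.
For $l<k$ we have $q_l(z^ng)=0$, because $w_l$ vanishes from $3n_k$ on. Also
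$q_k(z^ng)=0$, because $\det(g,g)=0$. Applying \eqref{small} to the indices
$l>k$, we get $\|T^ng\|\le2^{D-k}\|g\|_1$. For $n<3n_k$ we use
$\|T\|\le2$. Altogether,
$$
M_{n_{k+1}}(g)\le\frac{8^{n_k}}{n_{k+1}}\|g\|+2^{D-k}\|g\|_1
\le\frac{\|g\|}{k}+2^{D-k}\|g\|_1.
$$
Letting $k\to\infty$ through the indices with $g_k=g$ gives
$\liminf_NM_N(g)=0$. The scalar multiples of the $g_k$ are dense in $H$, so
the $G_\delta$ set $\{x:\liminf_NM_N(x)=0\}$ is residual. By (b) and
Theorem~\ref{tri}, the vectors with distributionally unbounded orbit are
residual as well. This proves (a). The final assertion follows from
Theorem~\ref{known}(b).
\end{proof}

\end{document}
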